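\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}

\title{Large short character sums by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Munsch's lower bound, in terms of friable integers, for the largest character sum of length $x\le\exp(\sqrt{\log q})$ modulo a prime $q$. The resonance method is replaced by the box principle and the expansion of one square, and the only outside input is the prime number theorem. We obtain the bound with no loss factor, except in a window of lengths just above $\log q$. There it is known to be false as stated, and we prove it with a factor $1-o(1)$.
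\end{abstract}

\maketitle

\section{Introduction}

For a Dirichlet character $\chi$ modulo $q$, put $S_\chi(x)=\sum_{n\le x}\chi(n)$. The cancellation that can hold for all non-principal characters at once is measured by
$$\Delta(x,q):=\max_{\chi\ne\chi_0}|S_\chi(x)|.$$
We are concerned with lower bounds for this quantity in the range
\begin{equation}\label{range}
\log q<x\le\exp(\sqrt{\log q}).
\end{equation}
Below, $\log_j$ is the logarithm iterated $j$ times, $p$ is a prime, and $o(1)$ tends to $0$ as $q\to\infty$, uniformly in \eqref{range}.

An integer is $y$-friable if none of its prime factors exceeds $y$. Let $\cS(x,y)$ be the set of such integers in $[1,x]$, and let $\Psi(x,y)=|\cS(x,y)|$. Granville and Soundararajan \cite{GS} conjectured that friable integers account for all large character sums, and they obtained lower bounds for $\Delta(x,q)$ from high moments. Hough \cite{Hough} sharpened several of these with Soundararajan's resonance method \cite{Sound}. Munsch \cite{Munsch} then used the long resonator of \cite{AMM,AMMP}. With the notation
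$$D=\max\{\log_2x-\log_3q,\ \log_3q\},\qquad y_0=\frac14\,\frac{(\log q)(\log_2q)}{D},$$
his main theorem \cite[Theorem 1.1]{Munsch} asserts that, for large primes $q$ and $x$ in the range \eqref{range},
\begin{equation}\label{munsch}
\Delta(x,q)\ge\Psi\bigl(x,(1+o(1))y_0\bigr).
\end{equation}
Besides the resonator, his proof needs two saddle-point estimates. One bounds the mean number of prime factors of a friable integer, and the other describes the variation of $\Psi(x,y)$ with $y$.

The statement needs a correction at the very bottom of the range, as Dong, Zhao and Zhou \cite{DZZ} observed. If $x\le(1-\eta)y_0$ for a fixed $\eta>0$, for instance if $x=2\log q$, then \eqref{munsch} reads $\Delta(x,q)\ge\lfloor x\rfloor$. Some non-principal character would then equal $1$ at every $n\le x$. This is impossible when one of $2,3,5$ is a primitive root modulo $q$, which happens for infinitely many primes $q$ by a theorem of Heath-Brown \cite{HB}. So, as a statement about all large primes, \eqref{munsch} can hold only for $x\ge(1-o(1))y_0$.

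The simplest earlier treatment that we know of is also in \cite{DZZ}. By refining the resonance computation, its authors avoid the saddle-point estimates and show that
\begin{equation}\label{dzz}
\Delta(x,q)\ge(1-o(1))\Psi(x,4ay_0)\qquad(0<a<1\text{ fixed}).
\end{equation}
This has a higher level of friability than \eqref{munsch}, but it carries a loss factor. By separate arguments they get bounds without that factor, stronger than \eqref{munsch}, when $\log x$ exceeds a fixed power of $\log q$ and when $x=(\log q)^A$ with $A>1$ fixed.

In this note we prove \eqref{munsch} for all $x\ge(1-o(1))y_0$ in \eqref{range} by one argument. It uses no resonator, no orthogonality relation and no asymptotic estimate for $\Psi$. The box principle gives a large set $\cA$ of characters which nearly agree at the small primes, and we look at the identity
$$\sum_{n\le x}\Bigl|\sum_{\chi\in\cA}\chi(n)\Bigr|^2=\sum_{\chi,\psi\in\cA}S_{\chi\overline\psi}(x).$$
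On the left, each friable $n$ contributes almost $|\cA|^2$ and no term is negative. On the right, only $|\cA|$ terms involve the principal character. Hence one of the other terms is large.

\begin{theorem}\label{main}
Fix $0<\varepsilon<1/2$. Let $q$ be a prime, large enough in terms of $\varepsilon$, let $x$ satisfy \eqref{range}, and put
$$L=\frac{(\log q)(\log_2q)}{\log_2x+\log_3q}.$$
Then
\begin{equation}\label{first}
\Delta(x,q)\ge\Bigl(1-\frac{51}{(\log_2q)^2}\Bigr)\Psi\bigl(x,(1-\varepsilon)L\bigr)
\end{equation}
and
\begin{equation}\label{second}
\Delta(x,q)\ge\Psi\bigl(x,(1-2\varepsilon)\min\{x,L\}\bigr).
\end{equation}
\end{theorem}

Since $L\ge\frac43y_0$, this contains Munsch's theorem, with the unavoidable correction described above.

\begin{cor}\label{cormunsch}
Let $q$ be a large prime and let $x$ satisfy \eqref{range}. If $x\ge(1-o(1))y_0$, then \eqref{munsch} holds, and if $x\ge\frac43y_0$ it holds with $\frac13$ in place of the constant $\frac14$. If $x\le y_0$, then \eqref{munsch} holds with its right side multiplied by $1-51/(\log_2q)^2$.
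\end{cor}

The two special cases \cite[Corollaries 1.2 and 1.3]{Munsch} also follow, the first with its constant doubled. In both of them the bounds of \cite{DZZ} mentioned above are stronger.

\begin{cor}\label{corranges}
Let $q$ be a large prime. If $\log x=(\log q)^\sigma$ with $0<\sigma<1/2$ fixed, then
$$\Delta(x,q)\ge\Psi\Bigl(x,\Bigl(\frac1\sigma+o(1)\Bigr)\log q\Bigr).$$
If $x=(\log q)^A$ with $A>1$ fixed, then
$$\Delta(x,q)\ge\Psi\Bigl(x,\Bigl(\frac12+o(1)\Bigr)\frac{(\log q)(\log_2q)}{\log_3q}\Bigr).$$
\end{cor}

The closest precedent for our method is due to Lamzouri \cite{Lam26}, who builds on his construction in \cite{Lam17}. To find large values of $L(\sigma,\chi)$ for characters of fixed order, he sorts characters of varying prime conductor by their exact values at the small primes. He then takes quotients within a class and uses the positivity of a square. We apply the same mechanism to a single modulus, with approximate agreement in place of equality, and we remove the resulting loss by an elementary induction. Averages over quotients of characters also occur, together with a resonator, in \cite{DKMS}. Aligning finitely many phases by the box principle goes back to Dirichlet; see \cite{Bujold} for a use of characters close to $1$ at small primes in the study of long sums.

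Although Theorem \ref{main} does not need it, the method also recovers \eqref{dzz} in the range \eqref{range}, for every modulus. Let $\Psi_q(x,y)$ count the elements of $\cS(x,y)$ that are coprime to $q$.

\begin{theorem}[Dong, Zhao and Zhou \cite{DZZ}]\label{general}
Fix $0<a<1$. For integers $q\to\infty$ and $x$ satisfying \eqref{range},
$$\Delta(x,q)\ge(1-o(1))\Psi_q(x,4ay_0).$$
\end{theorem}

Section \ref{friable} contains the one fact about friable integers that we need, which serves only to pass from \eqref{first} to \eqref{second}. The results stated above are proved in Section \ref{box}.

\section{An inequality for friable numbers}\label{friable}

The following lemma is a crude relative of results of Hildebrand \cite{Hild} and of Hildebrand and Tenenbaum \cite[Theorem 3]{HT}. We prove it directly, by the classical device of induction on Buchstab's identity.

\begin{lemma}\label{dilate}
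For real $k,t\ge1$ and $y\ge2$ we have $\Psi(kt,y)\le2k\,\Psi(t,y)$.
\end{lemma}

\begin{proof}
We fix $k$ and use induction on $\lfloor t\rfloor$, for all $y$ at once. If $t\le y$, which covers the case $\lfloor t\rfloor=1$, then $\Psi(kt,y)\le kt\le2k\lfloor t\rfloor=2k\,\Psi(t,y)$. If $t>y$, then $1\le\lfloor t/p\rfloor<\lfloor t\rfloor$ for every $p\le y$. Sorting integers by their largest prime factor, we get
\[
\Psi(kt,y)=1+\sum_{p\le y}\Psi(kt/p,p)\le2k\Bigl(1+\sum_{p\le y}\Psi(t/p,p)\Bigr)=2k\,\Psi(t,y).\qedhere
\]
\end{proof}

\section{The box principle and large values of character sums}\label{box}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
Put
$$\ell=\log_2q,\qquad Y=(1-\varepsilon)L,\qquad N=\lceil\ell\log x\rceil.$$
By \eqref{range} we have $\log q\le L\le\ell\log q$, so $\log Y\sim\ell$. Also $\log N\sim\log_2x+\log_3q$. The prime number theorem therefore gives $N^{\pi(Y)}=q^{1-\varepsilon+o(1)}$.

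Cut the unit circle into $N$ equal half-open arcs. Put two characters modulo $q$ in the same box if, for every $p\le Y$, their values at $p$ lie in the same arc. Since $x=q^{o(1)}$, some box $\cA$ contains
$$M\ge(q-1)N^{-\pi(Y)}\ge\ell^2x$$
characters.

Let $\chi,\psi\in\cA$ and $n\in\cS(x,Y)$. As $n$ is a product of at most $\log x/\log2$ primes $p\le Y$, we have $\chi\overline\psi(n)=e^{i\theta}$ with
$$|\theta|\le\frac{2\pi}{N}\cdot\frac{\log x}{\log2}\le\frac{10}{\ell},\qquad\text{so that}\qquad\operatorname{Re}\chi\overline\psi(n)\ge1-\frac{50}{\ell^2}.$$
Summing over $\chi$ and $\psi$ gives $|\sum_{\chi\in\cA}\chi(n)|^2\ge(1-50/\ell^2)M^2$ for these $n$. Since $\chi\overline\psi$ is principal only when $\chi=\psi$, it follows that
\begin{equation}\label{key}
\Bigl(1-\frac{50}{\ell^2}\Bigr)M^2\,\Psi(x,Y)\le\sum_{n\le x}\Bigl|\sum_{\chi\in\cA}\chi(n)\Bigr|^2=\sum_{\chi,\psi\in\cA}S_{\chi\overline\psi}(x)\le Mx+M^2\Delta(x,q).
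\end{equation}
We divide by $M^2$ and note that $x/M\le\ell^{-2}\le\ell^{-2}\Psi(x,Y)$. This proves \eqref{first}.

For \eqref{second}, put $w=\min\{x,L\}$, $y=(1-2\varepsilon)w$ and $z=(1-\varepsilon)w$. Then $z\le\min\{x,Y\}$ and $\log w\sim\ell$. The products $pm$ with $y<p\le z$ and $m\in\cS(x/p,y)$ are distinct, and they lie in $\cS(x,Y)\setminus\cS(x,y)$. By Lemma \ref{dilate} with $k=p$ and $t=x/p$, each $p$ supplies at least $\Psi(x,y)/(2w)$ of them. By the prime number theorem, there are $(\varepsilon+o(1))w/\ell$ such primes $p$. Hence \eqref{first} gives, for large $q$,
$$\Delta(x,q)\ge\Bigl(1-\frac{51}{\ell^2}\Bigr)\Bigl(1+\frac{\varepsilon}{3\ell}\Bigr)\Psi(x,y)\ge\Psi(x,y),$$
which is \eqref{second}. \qed

\subsection{Proof of Corollaries \ref{cormunsch} and \ref{corranges}}
Letting $\varepsilon$ tend to $0$ slowly enough with $q$ in \eqref{second}, we obtain
\begin{equation}\label{limit}
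\Delta(x,q)\ge\Psi\bigl(x,(1-o(1))\min\{x,L\}\bigr).
\end{equation}
We have $\log_2x+\log_3q=(\log_2x-\log_3q)+2\log_3q\le3D$, so $L\ge\frac43y_0$. Thus \eqref{limit} gives the first two assertions of Corollary \ref{cormunsch}. The third is \eqref{first} with $\varepsilon=1/4$, because $\Psi(x,\frac34L)=\lfloor x\rfloor$ when $x\le y_0$.

In the two cases of Corollary \ref{corranges} we have, respectively,
$$L\sim\frac{\log q}{\sigma}\qquad\text{and}\qquad L\sim\frac{(\log q)(\log_2q)}{2\log_3q}.$$
In both cases $x>L$ for large $q$, and the claims follow from \eqref{limit}. \qed

\subsection{Proof of Theorem \ref{general}}
Take $Y=4ay_0$. Since $\log_3q\le D\le\log_2q$, we have $\log Y\sim\log_2q$. We sort the characters as in Section \ref{mainproof}, using only the primes $p\le Y$ that do not divide $q$. At the prime $p$ we now use
$$N_p=\Bigl\lceil\frac{(\log x)(\log_3q)}{\log p}\Bigr\rceil$$
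equal arcs, a choice modelled on the weights in \cite[Section 2]{DZZ}.

For $p>\sqrt Y$ we have $N_p\ll e^D\log_3q$, so $\log N_p\le(1+o(1))D$. For the other primes, $\log N_p\ll\log_2q$. The logarithm of the number of boxes is therefore at most
$$(1+o(1))\pi(Y)D+O(\sqrt Y\log_2q)=(a+o(1))\log q.$$
As $\varphi(q)=q^{1-o(1)}$, some box $\cA$ contains $M\ge q^{1-a-o(1)}$ characters.

If $\chi,\psi\in\cA$ and $n\in\cS(x,Y)$ is coprime to $q$, then $\chi\overline\psi(n)=e^{i\theta}$ with
$$|\theta|\le\sum_{p^\nu\|n}\frac{2\pi\nu}{N_p}\le\frac{2\pi\log n}{(\log x)(\log_3q)}\le\frac{2\pi}{\log_3q}.$$
So \eqref{key} holds with $(1-o(1))M^2\Psi_q(x,Y)$ as its left side. The theorem follows on dividing by $M^2$, since $x/M=o(1)$ and $\Psi_q(x,Y)\ge1$. \qed

\end{document}
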